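# A splitting principle for polynomial laws and the functoriality of Witt vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotto, Moi and Patchkoria proved that every PD-functor, and in particular every Witt vector functor, extends to multiplicative polynomial laws. We give a short proof. A product $\varphi_1\cdots\varphi_n$ of ring homomorphisms is sent to $F\varphi_1\cdots F\varphi_n$, and a splitting principle reduces the required identities to this case. We prove compatibility with pointwise products first. Compatibility with composition then follows from a one-line calculation.

## 1. The theorem

### Definitions

Rings are commutative with $1$, homomorphisms preserve $1$, and $\otimes=\otimes_{\mathbb Z}$.

A *law* $f\colon A\to B$, short for multiplicative polynomial law, is a family of maps $A\otimes R\to B\otimes R$, natural in the ring $R$, with $f(xy)=f(x)f(y)$. It is *unital* if $f(1)=1$, which we do not assume. It is *$n$-homogeneous* if $f(rx)=r^nf(x)$ for $r\in R$. Its *degree* is the largest degree of a nonzero homogeneous part. This is always finite (Lemma 3).

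Rings and laws form a category $\mathrm{Ring}^{\mathrm{poly}}$, and homomorphisms are laws. We write $\circ$ for composition of laws and $\cdot$ or $\prod$ for their pointwise product. The empty product is the constant law $1$. A law into a finite product of rings is the same as a tuple of laws.

A *PD-functor* is an endofunctor $F$ of the category of rings that preserves finite products, reflexive coequalisers, and fixed points of finite group actions. An *extension* of $F$ is an endofunctor of $\mathrm{Ring}^{\mathrm{poly}}$ that agrees with $F$ on rings and homomorphisms and sends zero laws to zero laws.

In [DMP], $F$ is first prolonged to non-unital homomorphisms, and extensions must agree with the prolongation. This is the same requirement. The prolongation preserves zero maps, because they factor through the zero ring. Any non-unital homomorphism $\varphi$ is a pair $(\varphi',0)\colon A\to eB\times(1-e)B$, with $e=\varphi(1)$ and $\varphi'$ unital. So both the prolongation and any extension in our sense send $\varphi$ to $(F\varphi',0)$.

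A *Witt functor* $W$ is one of the following:

* the Witt vectors $W_S$ for a truncation set $S$, which includes the big, $p$-typical and truncated versions;
* the rational Witt vectors $W_{\rm rat}(A)=\{a/b: a,b\in 1+tA[t]\}$, a subring of the big Witt ring $1+tA[[t]]$. Here we put $S=\{1,2,\dots\}$.

The ghost map $w\colon W(A)\to A^S$, given in Witt coordinates by $w_n=\sum_{d\mid n}d\,x_d^{n/d}$, is a natural homomorphism. The formula shows that it is injective when $A$ is torsion-free.

### The classical input

Let $\iota_1,\dots,\iota_n\colon A\to A^{\otimes n}$ be the canonical homomorphisms. We quote one result, which is already needed to state the theorem.

**Roby's theorem** [R1, R2]. *For each ring $A$ and $n\ge0$ there is a unital $n$-homogeneous law $\gamma_n\colon A\to\Gamma_nA$ such that every unital $n$-homogeneous law $A\to B$ equals $\beta\circ\gamma_n$ for a unique homomorphism $\beta$. The natural homomorphism $j_n\colon\Gamma_nA\to A^{\otimes n}$ defined by*
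$$j_n\circ\gamma_n=\iota_1\cdots\iota_n$$
*lands in $(A^{\otimes n})^{\Sigma_n}$. If $A$ is torsion-free, it is an isomorphism onto this subring.*

The last assertion is often stated for free abelian groups. It passes to torsion-free groups by filtered colimits. In particular, $\Gamma_nA$ is torsion-free when $A$ is.

For a PD-functor $F$ and a torsion-free ring $A$, define, as in [DMP], the law
$$\theta_n\colon FA\xrightarrow{\ j_n\circ\gamma_n\ }\big((FA)^{\otimes n}\big)^{\Sigma_n}\longrightarrow F(A^{\otimes n})^{\Sigma_n}\cong F\Gamma_nA .$$
The middle arrow is induced by $x_1\otimes\dots\otimes x_n\mapsto\prod_i F\iota_i(x_i)$, and the isomorphism is the inverse of $Fj_n$. Thus $\theta_n$ is unital and $n$-homogeneous, $Fj_n$ is injective, and
$$Fj_n\circ\theta_n=F\iota_1\cdots F\iota_n. \tag{1}$$

### Statement

**Theorem.** *Every PD-functor $F$ has an extension $\widetilde F$ with the following properties.*

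**(a)** *$\widetilde F(f\cdot g)=\widetilde Ff\cdot\widetilde Fg$ and $\widetilde F1=1$. It is the only extension with this property.*

**(b)** *$\widetilde F\gamma_n=\theta_n$ for all $n\geq 0$ and all torsion-free $A$. It is the only extension with this property.*

**(c)** *If $\eta\colon F\to G$ is a natural transformation of PD-functors, then $\eta_B\circ\widetilde Ff=\widetilde Gf\circ\eta_A$ for every law $f\colon A\to B$.*

**(d)** *$\widetilde F$ preserves $n$-homogeneous laws and laws of degree at most $d$. It preserves the exact degree if $F$ sends nonzero rings to nonzero rings.*

**(e)** *The Witt functors $W$ and the functors $(-)^S$ are PD-functors, and $\widetilde W$ is the only extension of $W$ such that*
$$w\circ\widetilde Wf=f^S\circ w\qquad\text{for all laws } f.$$
*Here the product law $f^S$ is the image of $f$ under the extension of $(-)^S$. It is characterised by $\mathrm{pr}_s\circ f^S=f\circ\mathrm{pr}_s$ for all $s\in S$.*

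In [DMP], (d) is worded as "preserves the degree". For general $F$ this must be read as above. For example, any extension of $-\otimes\mathbb Q$ sends the degree $2$ law $\mathbb Z\to\mathbb Z\times\mathbb F_2$, $x\mapsto(x,x^2)$, to the identity of $\mathbb Q$.

### Previous work and what is new

Existence, together with (b), (d) and (e), is the main theorem of Dotto, Moi and Patchkoria [DMP, Theorem A, made precise in §§1.3–1.4]. They also prove (c) and the product formula in (a). Their later applications to polynomial maps, Tambara functors and real topological Hochschild homology are not reproved here.

Theirs is the only proof I know, although I could not search the literature. Its main difficulty is compatibility with composition. They present $\mathrm{Ring}^{\mathrm{poly}}$ as the Kleisli category of a filtered comonad and construct maps $\Gamma_nF\to F\Gamma_n$ using monadicity. They then check compatibility with the comultiplication by a long diagram chase, using the decomposition of $\Gamma_n(A\times A)$ and shuffle products.

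**The new contribution is the proof of functoriality.** We use one splitting principle (Lemma 4) and reverse the order of the argument, deducing composition from products. This removes the comonad, the monadicity arguments, the lemmas on non-unital homomorphisms, the decomposition of $\Gamma_n(A\times A)$, and the shuffle computation. It also gives the characterisation in (a), which is not stated in [DMP].

From [DMP] I keep the law $\theta_n$, the idea of resolving by torsion-free rings, and essentially their arguments for the Witt functors in §6. No result of [DMP] is assumed. The idempotent decomposition in Lemma 3 is classical; see [Z]. The idea of defining transfers through symmetric powers and checking identities after splitting is familiar from Deligne [D] and Suslin–Voevodsky [SV].

## 2. Three elementary facts about laws

**Lemma 1 (cancellation).** *Two laws $f,g\colon A\to B$ are equal in either of these cases:*

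1. *$f\circ q=g\circ q$ for a surjective homomorphism $q$;*
2. *$\rho_k\circ f=\rho_k\circ g$ for all members of a jointly injective family of homomorphisms $\rho_k$.*

*Proof.* In the first case, each $q\otimes R$ is surjective. In the second, the $\rho_k\otimes R$ are jointly injective for $R=\mathbb Z[t_1,\dots,t_l]$, so $f$ and $g$ agree over these rings. An arbitrary element $\sum a_i\otimes r_i$ is a specialisation of $\sum a_i\otimes t_i$, so they agree everywhere by naturality. ∎

**Lemma 2 (descent).** *Let $p_1,p_2\colon K\to P$ be homomorphisms with a common section $s$. A homomorphism $q\colon P\to A$ is their coequaliser if and only if*
$$K\xrightarrow{p_1-p_2}P\xrightarrow{\ q\ }A\to0$$
*is exact. In that case:*

1. *if $x,y\in P\otimes R$ and $q(x)=q(y)$, then $(x,y)=(p_1z,p_2z)$ for some $z\in K\otimes R$;*
2. *a law $h\colon P\to B$ with $h\circ p_1=h\circ p_2$ equals $f\circ q$ for a unique law $f$.*

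*Proof.* The image of $p_1-p_2$ is an ideal, since $y\,(p_1-p_2)(z)=(p_1-p_2)(s(y)z)$. This proves the criterion.

Exactness survives tensoring with $R$. So in part 1 we have $x-y=p_1z'-p_2z'$ for some $z'$, and we take $z=z'+s(y-p_2z')$.

By part 1, $h$ is constant on the fibres of each surjection $q\otimes R$. The induced maps $A\otimes R\to B\otimes R$ inherit naturality and multiplicativity. ∎

For a ring $A$, let $q_A\colon P_A\to A$ be the natural surjection from the polynomial ring on the set $A$, and put $K_A=P_A\times_AP_A$. Both $P_A$ and $K_A$ are torsion-free. The two projections, with the diagonal as common section, have coequaliser $q_A$. For a PD-functor $F$ we therefore get a reflexive coequaliser
$$FK_A\rightrightarrows FP_A\xrightarrow{Fq_A}FA. \tag{2}$$
In particular $Fq_A$ is surjective, so it can be cancelled by Lemma 1.

To handle non-unital laws, we add an index $*$ for the zero law. Put
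$$\Gamma_*A=A^{\otimes *}=\mathbb Z,\qquad \Sigma_*=1,\qquad j_*=\mathrm{id},\qquad\gamma_*=0,\qquad\theta_*=0,$$
and define
$$U_dA=\prod_{n\in\{*,0,\dots,d\}}\Gamma_nA,\qquad u=(\gamma_n)_n\colon A\to U_dA .$$
The ring $U_dA$ is torsion-free when $A$ is.

**Lemma 3 (the universal law).** *Every law $f\colon A\to B$ has finite degree. Suppose its degree is at most $d$.*

1. *There is a decomposition $B=B_*\times B_0\times\dots\times B_d$ such that the component $f_*$ is zero and each other component $f_n$ is unital and $n$-homogeneous.*
2. *There is a unique homomorphism $\bar f\colon U_dA\to B$ with $f=\bar f\circ u$.*

*Proof.* Evaluate $f$ at $t\in A[t]$ and write $f(t)=\sum_n e_nt^n\in B[t]$. Comparing coefficients in $f(st)=f(s)f(t)$ shows that the $e_n$ are orthogonal idempotents. Put $e_*=1-\sum_{n\ge 0} e_n$ and $B_n=e_nB$. For $r\in R$ and $x\in A\otimes R$, naturality gives
$$f(rx)=f(r)f(x)=\sum_{n\ge0} r^ne_nf(x).$$
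Together with $f(1)=\sum_{n\geq 0} e_n$, this proves part 1 and shows that the degree of $f$ is the degree of the polynomial $f(t)$.

For each $n$ there is a unique homomorphism $\beta_n\colon\Gamma_nA\to B_n$ with $f_n=\beta_n\circ\gamma_n$. This is Roby's theorem for $n\geq 0$, and is trivial for $n=*$. Take $\bar f=\beta_*\times\beta_0\times\dots\times\beta_d$.

Conversely, suppose $f=\beta\circ u$. Evaluating at $t$ shows that $\beta$ sends the idempotent of the $n$-th factor to $e_n$ for $n\ge0$, and hence also for $n=*$. So $\beta$ is a cartesian product of homomorphisms $\Gamma_nA\to B_n$, which must be the $\beta_n$. ∎

## 3. The splitting principle

From now on $F$ is a PD-functor. Call a law *split* if it is zero or a product $\varphi_1\cdots\varphi_n$ of $n\ge0$ homomorphisms. Each $j_n\circ\gamma_n$ is split, and a split law followed by a homomorphism is split.

**Lemma 4.** *Fix a torsion-free ring $A$ and a ring $X$. Let $\Phi$ and $\Psi$ assign a law $X\to FB$ to every ring $B$ and every pair of laws $f,g\colon A\to B$. Suppose that both are natural in the target, meaning that*
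$$\Phi(\beta\circ f,\beta\circ g)=F\beta\circ\Phi(f,g)$$
*for all homomorphisms $\beta$, and likewise for $\Psi$. If $\Phi$ and $\Psi$ agree on pairs of split laws, then $\Phi=\Psi$.*

Ignoring $g$ gives the same statement for rules that depend on a single law.

*Proof.* Let $f,g$ have degree at most $d$, and put $U=U_dA$. The homomorphism $U\otimes U\to B$, $x\otimes y\mapsto\bar f(x)\bar g(y)$, carries the pair
$$\iota_1\circ u,\ \iota_2\circ u\colon A\to U\otimes U$$
to $(f,g)$. By naturality it suffices to treat this universal pair.

The ring $U\otimes U$ is the finite product of the rings $\Gamma_mA\otimes\Gamma_nA$. Torsion-free abelian groups are flat, so tensoring with them commutes with fixed points of finite groups. Applying this twice shows that $j_m\otimes j_n$ induces an isomorphism
$$\Gamma_mA\otimes\Gamma_nA\cong(A^{\otimes m}\otimes A^{\otimes n})^{\Sigma_m\times\Sigma_n}.$$
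Let $\rho_{mn}\colon U\otimes U\to A^{\otimes m}\otimes A^{\otimes n}$ be the projection followed by $j_m\otimes j_n$. Since $F$ preserves finite products and fixed points, the $F\rho_{mn}$ are jointly injective.

Now $\rho_{mn}$ carries the universal pair to $(\iota_1\circ j_m\circ\gamma_m,\ \iota_2\circ j_n\circ\gamma_n)$, a pair of split laws. Hence the values of $\Phi$ and $\Psi$ on the universal pair agree after composing with every $F\rho_{mn}$. They are equal by Lemma 1. ∎

## 4. The construction

**Lemma 5.** *One can assign to each law $f\colon A\to B$ a law $\widetilde Ff\colon FA\to FB$ so that $\widetilde F\gamma_n=\theta_n$ for torsion-free $A$, and so that for all homomorphisms $\alpha,\beta,\varphi_i$,*
$$\widetilde F(\beta\circ f\circ\alpha)=F\beta\circ\widetilde Ff\circ F\alpha, \tag{N}$$
$$\widetilde F(\varphi_1\cdots\varphi_n)=F\varphi_1\cdots F\varphi_n\quad(n\ge0),\qquad\widetilde F0=0. \tag{S}$$

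*Proof.* **Torsion-free sources.** Let $A$ be torsion-free, and let $\theta\colon FA\to FU_dA\cong\prod_nF\Gamma_nA$ have components $\theta_n$. For $f$ of degree at most $d$, put
$$\widetilde Ff=F\bar f\circ\theta .$$
Increasing $d$ only precomposes $\bar f$ with a projection, so the result does not depend on $d$. Since $\overline{\gamma_n}$ is the $n$-th projection, $\widetilde F\gamma_n=\theta_n$.

Let $\alpha\colon A'\to A$ be a homomorphism of torsion-free rings. Then
$$F\Gamma_n\alpha\circ\theta_n=\theta_n\circ F\alpha .$$
Indeed, for $n=*$ both sides are zero. For $n\ge0$, by (1), both become $\prod_iF(\iota_i\circ\alpha)$ after composing with the injection $Fj_n$. The uniqueness in Lemma 3 gives $\overline{\beta\circ f\circ\alpha}=\beta\circ\bar f\circ U_d\alpha$. These two facts prove (N) for torsion-free sources.

For (S), let $\mu\colon A^{\otimes n}\to B$ be the homomorphism with $\mu\circ\iota_i=\varphi_i$. Then $\varphi_1\cdots\varphi_n=\mu\circ j_n\circ\gamma_n$, so (N) and (1) give
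$$\widetilde F(\varphi_1\cdots\varphi_n)=F\mu\circ Fj_n\circ\theta_n=F\varphi_1\cdots F\varphi_n.$$
The zero law is $\gamma_*$ followed by $\mathbb Z\to B$, and $\theta_*=0$, so $\widetilde F0=0$.

**Arbitrary sources.** By the case of (N) just proved, $\widetilde F(f\circ q_A)$ has the same composite with the two parallel arrows in (2). By Lemma 2 there is a unique law $\widetilde Ff$ with
$$\widetilde Ff\circ Fq_A=\widetilde F(f\circ q_A).$$
For torsion-free $A$, this agrees with the first definition by (N).

For any homomorphism $\alpha\colon A'\to A$ we have $\alpha\circ q_{A'}=q_A\circ P_\alpha$, and therefore
$$\begin{aligned}\widetilde F(\beta\circ f\circ\alpha)\circ Fq_{A'}&=\widetilde F(\beta\circ f\circ q_A\circ P_\alpha)\\&=F\beta\circ\widetilde F(f\circ q_A)\circ FP_\alpha\\&=F\beta\circ\widetilde Ff\circ F\alpha\circ Fq_{A'}.\end{aligned}$$
Cancelling $Fq_{A'}$ gives (N). Finally, (S) holds after precomposing with $Fq_A$, by the torsion-free case, and so it holds. ∎

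## 5. Proof of (a)–(d)

**Products.** We show that $\widetilde F(f\cdot g)=\widetilde Ff\cdot\widetilde Fg$ for $f,g\colon A\to B$. Precomposing with $Fq_A$ and using (N), we may assume that $A$ is torsion-free. Both sides are natural in the target by (N), and they agree on split laws by (S). Lemma 4 gives the equality. Also $\widetilde F1=1$ by (S).

**Composition.** We show that $\widetilde F(g\circ f)=\widetilde Fg\circ\widetilde Ff$ for $f\colon A\to B$ and $g\colon B\to C$.

First let $B$ be torsion-free, and fix $f$. As functions of $g$, both sides are natural in $C$. By Lemma 4 we may assume that $g$ is split. If $g=0$, both sides vanish. If $g=\psi_1\cdots\psi_m$, the product formula, (N) and (S) give
$$\widetilde F(g\circ f)=\widetilde F\Big(\prod_i(\psi_i\circ f)\Big)=\prod_i\big(F\psi_i\circ\widetilde Ff\big)=\Big(\prod_iF\psi_i\Big)\circ\widetilde Ff=\widetilde Fg\circ\widetilde Ff .$$

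For general $B$, use Lemma 3 to write $f\circ q_A=\beta\circ u$, where $\beta$ is a homomorphism and $u\colon P_A\to U_dP_A$ has torsion-free target. The case just proved and (N) give
$$\widetilde F(g\circ f)\circ Fq_A=\widetilde F(g\circ\beta)\circ\widetilde Fu=\widetilde Fg\circ\widetilde F(\beta\circ u)=\widetilde Fg\circ\widetilde Ff\circ Fq_A .$$
Now cancel $Fq_A$.

By (S), $\widetilde F$ agrees with $F$ on homomorphisms, including identities, and preserves zero laws. So $\widetilde F$ is an extension of $F$.

**Uniqueness in (b).** Let $F'$ be an extension with $F'\gamma_n=\theta_n$ on torsion-free rings. Comparing components gives $F'u=\widetilde Fu$ on such rings. For any law $f$, write $f\circ q_A=\beta\circ u$ as above. Then
$$F'f\circ Fq_A=F\beta\circ F'u=F\beta\circ\widetilde Fu=\widetilde Ff\circ Fq_A,$$
so $F'f=\widetilde Ff$.

**Uniqueness in (a).** If an extension $F'$ preserves pointwise products and $1$, then for torsion-free $A$,
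$$Fj_n\circ F'\gamma_n=F'(\iota_1\cdots\iota_n)=F\iota_1\cdots F\iota_n=Fj_n\circ\theta_n.$$
Lemma 1 gives $F'\gamma_n=\theta_n$, so $F'=\widetilde F$ by (b).

**Part (c).** Precomposing with $Fq_A$, we may assume that $A$ is torsion-free. Both sides are natural in the target. By Lemma 4 for the functor $G$, we may assume that $f$ is split. For $f=0$ both sides vanish. For $f=\varphi_1\cdots\varphi_n$, the two sides are $\prod_i(\eta_B\circ F\varphi_i)$ and $\prod_i(G\varphi_i\circ\eta_A)$, which are equal.

**Part (d).** Decompose $B=\prod_nB_n$ as in Lemma 3. By (N), the law $\widetilde Ff\colon FA\to\prod_nFB_n$ has components $\widetilde Ff_n$, and $\widetilde Ff_*=0$. For $n\ge0$, write $f_n\circ q_A=\beta\circ\gamma_n$. Then
$$\widetilde Ff_n\circ Fq_A=F\beta\circ\theta_n$$
is unital and $n$-homogeneous. Since $Fq_A$ is surjective, $\widetilde Ff_n$ is also unital and $n$-homogeneous.

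Thus $f$ has a nonzero part of degree $n$ exactly when $B_n\ne0$, and $\widetilde Ff$ has one exactly when $FB_n\ne0$. As $F$ preserves the zero ring, (d) follows. ∎

## 6. Proof of (e)

**The PD axioms.** Let $p_1,p_2\colon K\to P$ be a reflexive pair with coequaliser $q\colon P\to A$. We use the exactness criterion of Lemma 2. All the functors in question preserve surjections. So, for coequalisers, we need only show that each element killed by $q$ lies in the image of $p_1-p_2$, where we use the same letters for the induced maps.

Both $W_S$ and $(-)^S$ have underlying set-valued functor $A\mapsto A^S$. Hence they preserve finite products and fixed points. If $x\in P^S$ is killed by $q$, applying Lemma 2 in each coordinate gives $z\in K^S$ with $p_1z=x$ and $p_2z=0$, as required.

The functor $W_{\rm rat}$ preserves finite products because polynomial rings and power series rings do. Its zero element is the series $1$, and its subtraction is division of series. If $a/b$ is killed by $q$, then $q(a)=q(b)$. Applying Lemma 2 to each coefficient gives $c\in1+tK[t]$ with $p_1c=a$ and $p_2c=b$. So $a/b$ is the image of $c$ under $p_1-p_2$.

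Finally, let a finite group $H$ act on $A$, and let $x=a/b\in W_{\rm rat}(A)$ be invariant. Then $N=\prod_{h\in H}h(b)$ and $xN$, formed with the ordinary multiplication of series, are invariant polynomials with constant term $1$. Hence $x=xN/N\in W_{\rm rat}(A^H)$. This proves $W_{\rm rat}(A)^H=W_{\rm rat}(A^H)$ inside $1+tA[[t]]$.

**The ghost square.** By the uniqueness in (a), the identity functor extends to the identity. Applying (c) to the projections $(-)^S\to\mathrm{id}$ gives $\mathrm{pr}_s\circ f^S=f\circ\mathrm{pr}_s$. By Lemma 1 these equations determine $f^S$, even when $S$ is infinite. Applying (c) to $w\colon W\to(-)^S$ gives
$$w\circ\widetilde Wf=f^S\circ w.$$

**Uniqueness.** Let $W'$ be another extension satisfying this equation. For torsion-free $A$,
$$w\circ W'\gamma_n=(\gamma_n)^S\circ w=w\circ\widetilde W\gamma_n .$$
The ring $\Gamma_nA$ is torsion-free, so its ghost map is injective. Lemma 1 gives $W'\gamma_n=\widetilde W\gamma_n=\theta_n$, and (b) gives $W'=\widetilde W$. ∎

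## References

Bibliographic details are given from memory. Only [R1] and [R2] are used in the proofs.

* **[D]** P. Deligne, *Cohomologie à supports propres*, SGA 4, Exposé XVII, §§5.5 and 6.3, Lecture Notes in Math. 305, Springer, 1973.
* **[DMP]** E. Dotto, K. Moi, I. Patchkoria, *Witt vectors, polynomial maps, and real topological Hochschild homology*, arXiv, January 2019; Ann. Sci. Éc. Norm. Supér. 55 (2022).
* **[R1]** N. Roby, *Lois polynomes et lois formelles en théorie des modules*, Ann. Sci. École Norm. Sup. 80 (1963), 213–348.
* **[R2]** N. Roby, *Lois polynômes multiplicatives universelles*, C. R. Acad. Sci. Paris Sér. A 290 (1980), 869–871.
* **[SV]** A. Suslin, V. Voevodsky, *Singular homology of abstract algebraic varieties*, Invent. Math. 123 (1996), 61–94.
* **[Z]** D. Ziplies, *Divided powers and multiplicative polynomial laws*, Comm. Algebra 14 (1986).
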